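\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\Sm}{\mathbb S_m}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Forb}{\mathrm{Forb}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Completeness of Flag Algebra Certificates for Perfect Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the problem of maximising a linear combination of subgraph densities over a hereditary family. It is \emph{perfectly $B$-stable} if the edit distance from a large admissible graph to the blow-ups of $B$ is at most a constant times the amount by which the graph misses the maximum. Pikhurko, Slia\v{c}an and Tyros showed that this property follows from a flag algebra certificate of a special kind.

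We prove their criterion under weaker assumptions, for all hereditary families of uniform hypergraphs, and we prove its converse. In their setting, if the optimal vectors of part ratios are finite in number and have no zero entries, then such a certificate exists \textbf{if and only if} the problem is perfectly stable and an explicit polynomial in the part ratios is a sum of squares on the simplex. The last condition is automatic when the Hessian at each optimal vector has co-rank at most~$2$, and it can fail for co-rank~$3$. It follows, for example, that the Tur\'an density of the Fano plane has an exact proof by the plain flag algebra method.
\end{abstract}

\section{Introduction}\label{se:intro}

Fix an integer $r\ge2$. A \emph{graph} will mean a finite $r$-uniform hypergraph, and a \emph{subgraph} will mean an induced one. We write $v(G)$ for the order of $G$ and $G[X]$ for the subgraph on a vertex set~$X$. Let $\G$ be a hereditary family, whose members are called \emph{admissible}, and let $\gamma$ be a real function on the isomorphism classes of admissible graphs of order~$\kappa$. For $G\in\G$, let $\lambda(G)$ be the mean of $\gamma(G[X])$ over the $\kappa$-subsets $X$ of $V(G)$. The \emph{problem} is to find
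$$
\lambda(n,\G):=\max\{\lambda(G): G\in\G,\ v(G)=n\}
\qquad\text{and}\qquad
\lambda(\G):=\lim_{n\to\infty}\lambda(n,\G).
$$
The limit exists by averaging. (It is $-\infty$ for a family of bounded order.)

A \emph{pattern} $B$ is a collection of $r$-multisets on $[m]$, called its edges. A \emph{colouring} $\phi:V\to[m]$ defines the \emph{blow-up} $B(\phi)$, the graph on $V$ in which an $r$-set is an edge when its multiset of colours is an edge of~$B$. Let $B()$ be the family of all blow-ups, and suppose that $B()\subseteq\G$. When the order grows and the part ratios tend to a point $x$ of the simplex $\Sm:=\{x\in\mathbb R^m:x\ge0,\ \sum_i x_i=1\}$, the value of $\lambda$ tends to a polynomial $\lambda(B(x))$. Put
\begin{equation}\label{eq:h}
c:=\max_{x\in\Sm}\lambda(B(x)),\qquad h(x):=c-\lambda(B(x)),\qquad Z:=\{x\in\Sm:h(x)=0\}.
\end{equation}
The pattern is \emph{$\lambda$-minimal} if no vector in $Z$ has a zero entry. We always regard $h$ as a function on the hyperplane $\sum_ix_i=1$, so its Hessian is a quadratic form in $m-1$ variables.

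\begin{example}[Fano plane]\label{ex:fano}
Let $r=3$, let $\lambda$ be the edge density, and let $\G$ consist of the graphs with no copy, induced or not, of the Fano plane. Let $B$ have the edges $112$ and $122$. Then $c=3/4$ and $h(x)=3(x_1-1/2)^2$.
\end{example}

Let $\delta(G)$ be the least fraction of $r$-sets that have to be changed to turn $G$ into a blow-up of~$B$. Following Pikhurko, Slia\v{c}an and Tyros~\cite{PST}, call the problem \emph{perfectly $B$-stable} if, for some constant $C$,
$$
\delta(G)\le C\big(\lambda(n,\G)-\lambda(G)\big)\qquad\text{whenever $G\in\G$ and $n:=v(G)\ge C$.}
$$
In particular, all large extremal graphs are then blow-ups of~$B$.

The flag algebra method of Razborov~\cite{Raz} bounds $\lambda(\G)$ from above by means of a \emph{certificate}, a sum of squares evaluated on the admissible graphs of some order~$N$. We call a certificate \emph{tight} if its bound is exactly~$c$. The $N$-vertex graphs at which the bound is attained are \emph{sharp}. (Section~\ref{se:flags} has the definitions.) The main result of~\cite{PST}, Theorem~7.1 there, deduces perfect stability from a tight certificate whose sharp graphs are all blow-ups of $B$, together with some side conditions. It assumes that $r=2$, that $B$ has no loops and that the forbidden graphs are twin-free. Bodn\'ar and Pikhurko~\cite[Theorem~2.2]{BP} extended it to patterns with loops. Their version is the most general one that we know of, and it is the one used in the recent study~\cite{six} of the inducibility of $6$-vertex graphs. A criterion of a different type, for problems that can be solved by symmetrisation, was found by Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS}.

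These results leave open whether the required certificate exists. Lov\'asz and Szegedy~\cite{LS} proved that sums of squares can establish any valid graph density inequality up to an arbitrarily small error, but stability arguments need the error to be zero. Hatami and Norine~\cite{HN} showed that this cannot always be achieved, and very simple examples were given by Blekherman, Raymond, Singh and Thomas~\cite{BRST}. For polynomial optimisation in finitely many variables, exact representations under local conditions at the optimisers are due to Scheiderer~\cite{Sch}, Marshall~\cite{Mar} and Nie~\cite{Nie}. We are not aware of an earlier general result of this kind for flag algebras.

We improve the criterion in two directions. First, Theorem~\ref{th:suff} proves it for every $r$, every pattern and every hereditary family, and it allows sharp graphs that are not blow-ups. Second, and this is our main contribution, Theorems~\ref{th:lift} and~\ref{th:ratios} construct a certificate from perfect stability. Together they give the necessary and sufficient condition of Theorem~\ref{th:main}. Its full statement needs some preparation, so here we give the following consequence.

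\begin{theorem}\label{th:intro}
Let $B$ be $\lambda$-minimal, let $Z$ be finite, and let the Hessian of $h$ have co-rank at most $2$ at each point of~$Z$. Suppose that at least one of the following holds:
\begin{itemize}
\item the maximiser is unique up to automorphisms of $B$;
\item $\G$ consists of all graphs;
\item $r=2$, $B$ has no loops and $\G$ is defined by forbidding twin-free graphs.
\end{itemize}
Then the problem is perfectly $B$-stable if and only if, for every large $N$, it has a tight certificate of order $N$ whose sharp graphs are exactly the $N$-vertex blow-ups of~$B$. In the third case, this is also equivalent to the existence of a certificate that satisfies the hypotheses of \cite[Theorem~7.1]{PST}.
\end{theorem}

The hypotheses of \cite[Theorem~7.1]{PST} imply $\lambda$-minimality, so that assumption is needed in any converse. The bound on the co-rank is best possible.

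\begin{theorem}\label{th:counter}
Let $r=2$, let $\G$ consist of all graphs and let $B=K_4$. There is a perfectly $B$-stable problem that has no tight certificate of any order, although $B$ is $\lambda$-minimal and the maximiser is unique up to automorphisms of~$B$. Its Hessian has co-rank~$3$.
\end{theorem}

\subsection{Examples of problems for which a certificate exists}

We illustrate the converse on three problems. For the second one, the computations in~\cite{six} did not reach the true value, which was known by other methods. For the third one, the certificate found in~\cite{PST} has sharp graphs that are not blow-ups, and a separate proof of stability was given there.

\begin{theorem}\label{th:examples}
For every large $N$, each of the following problems has a tight certificate of order $N$ whose sharp graphs are exactly the $N$-vertex blow-ups of~$B$:
\begin{enumerate}
\item the Tur\'an problem for the Fano plane, with $B$ as in Example~\ref{ex:fano};
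\item maximising the density of $K_{2,1,1,1,1}$, with $r=2$ and $B=K_{13}$;
\item maximising the density of $P_3\cup K_1$, the complement of the paw, with $r=2$ and $B=K_2\cup K_2$.
\end{enumerate}
\end{theorem}

\section{Notation and preliminaries}\label{se:prelim}

The following is in force in Sections~\ref{se:prelim}--\ref{se:main}.

\begin{assumption}\label{as:general}
The family $\G$ is hereditary, $B$ is a $\lambda$-minimal pattern on $[m]$ with $B()\subseteq\G$, and $c,h,Z$ are given by~\eqref{eq:h}.
\end{assumption}

Blow-ups are always blow-ups of $B$, and $n$ is the order of the graph called~$G$. Random choices are uniform unless stated otherwise. Let $t(F,G)$ be the probability that a random injection $V(F)\to V(G)$ is an embedding, and let $\Forb(F)$ be the family of graphs not containing~$F$.

A \emph{statistic of order $k$} is an isomorphism-invariant real function $f$ on the admissible graphs with at least $k$ vertices such that $f(G)=\E f(G[X])$ for a random $k$-set~$X$. It is then a statistic of each larger order too. For $x\in\Sm$, let $f(B(x)):=\E f(B(\phi))$, where the values of $\phi:[k]\to[m]$ are independent with distribution~$x$. A blow-up $B'$ with part ratios $x$ satisfies $f(B')=f(B(x))+O(1/v(B'))$. Changing a fraction $d$ of the $r$-sets changes $f$ by~$O(d)$. By evaluating two statistics $f_1,f_2$ on disjoint random sets we obtain a statistic equal to $f_1(G)f_2(G)+O(1/n)$. Thus the polynomials of the form $f(B(x))$ form an algebra.

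Put $L:=r(m+1)^2$, and let $\nu(G)$ be the probability that a random $L$-vertex subgraph of $G$ is not a blow-up. Thus $\nu(G)=O(\delta(G))$. For $r=2$, the next lemma is known with a better constant; see Feder and Hell~\cite{FH}.

\begin{lemma}\label{lm:local}
If $v(G)\ge L$ and $\nu(G)=0$, then $G$ is a blow-up. Hence every statistic that vanishes on all blow-ups is $O(\nu(G))$.
\end{lemma}
\begin{proof}
Call two vertices equivalent if they are equal or their transposition is an automorphism of~$G$. This is an equivalence relation, and the inequivalence of two vertices is witnessed by $r-1$ others. If there are $m+1$ pairwise inequivalent vertices, then they stay inequivalent in some $L$-vertex subgraph. That subgraph is not a blow-up, a contradiction.

So there are at most $m$ classes. Discard all but $rm$ vertices from each class that is larger than this. At most $L$ vertices remain, so they induce some $B(\phi)$. Each truncated class has $r$ remaining vertices of one colour; give this colour to its discarded vertices. Any $r$-set can be moved into the remaining vertices by transpositions that preserve both classes and colours. Hence $G$ is the blow-up defined by the extended colouring. The last assertion follows by the union bound.
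\end{proof}

A blow-up $\tau=B(\phi_0)$ is an \emph{anchor} if
\begin{enumerate}
\item[(A1)] each $\phi$ with $B(\phi)=\tau$ equals $\alpha\circ\phi_0$ for some $\alpha\in\Aut(B)$, and
\item[(A2)] the $m$ extensions of $\phi_0$ to a new vertex $w$ define $m$ different graphs on $V(\tau)\cup\{w\}$.
\end{enumerate}
These are Conditions 2(b) and 2(c) of \cite[Theorem~7.1]{PST}, with uniqueness understood up to automorphisms of $B$, as it is used there. They imply that a blow-up containing $\tau$ has exactly one colouring that extends $\phi_0$, and that the colour of a vertex $w$ can be read off from the subgraph on $V(\tau)\cup\{w\}$.

\begin{lemma}\label{lm:anchor}
The blow-up $\tau_B$ with $rm$ vertices of each colour is an anchor.
\end{lemma}
\begin{proof}
Call distinct $i,j\in[m]$ twins if, for each $(r-1)$-multiset $D$, either both or neither of $D+i$ and $D+j$ are edges. Weight can be moved between twins without affecting $\lambda(B(x))$, so $B$ has no twins by minimality. This gives (A2).

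Let $B(\phi)=\tau_B$. In the $i$-th part select $r$ vertices with a common $\phi$-colour $\alpha(i)$. The selected vertices show that $\alpha$ preserves edges and non-edges of~$B$. As there are no twins, $\alpha$ is injective and so is an automorphism. For a vertex $w$ that was not selected, the $r$-sets formed by $w$ and selected vertices show that $\phi(w)$ and $\alpha(\phi_0(w))$ are equal or are twins. This gives (A1).
\end{proof}

The argument for the next lemma comes from the proof of \cite[Theorem~4.1]{PST}. It is important for us that there is no error term.

\begin{lemma}\label{lm:removal}
Let $\tau$ be an anchor and let $v(G)\ge K\ge v(\tau)+r$. With probability at least $t(\tau,G)\,\delta(G)$, a random $K$-vertex subgraph of $G$ contains $\tau$ and is not a blow-up.
\end{lemma}
\begin{proof}
Given an embedding $\theta$ of $\tau$ into $G$, colour its image according to~$\phi_0$. Give every other vertex the colour that fits it as in (A2), or colour $1$ if none fits. Call this colouring $\phi_\theta$. At least a fraction $\delta(G)$ of all $r$-sets $e$ have different status in $G$ and $B(\phi_\theta)$. For each such $e$, the union of $e$ and the image of $\theta$ does not induce a blow-up. Now choose a random injection $\theta:V(\tau)\to V(G)$ and an independent random $r$-set $e$, and extend their union randomly to a $K$-set. By symmetry this $K$-set is uniform, and the lemma follows.
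\end{proof}

Our proofs will argue about sequences of graphs, with the index suppressed.

\begin{definition}\label{de:seq}
Let $a\in Z$. An \emph{$a$-sequence} is a sequence of pairs $(G,B')$, where $G$ is admissible and is not a blow-up, $B'$ is a nearest blow-up on $V(G)$, with parts $V_1,\dots,V_m$, and
$$
n\to\infty,\qquad d:=\delta(G)\to0,\qquad |V_i|/n\to a_i\quad\text{for each }i\in[m].
$$
The $r$-sets on which $G$ and $B'$ differ are called \emph{wrong}.
\end{definition}

By compactness, any sequence of admissible non-blow-ups with $n\to\infty$, $\lambda(G)\to c$ and $\delta(G)\to0$ has a subsequence that gives an $a$-sequence for some $a\in Z$.

\section{Flag algebra method}\label{se:flags}

\subsection{Flags and squares}

Let $s\ge0$ and $\ell\ge1$. A \emph{flag} with these parameters is an admissible graph with $s$ labelled vertices, its \emph{roots}, and $\ell$ unlabelled ones. Let $g$ map the isomorphism classes of such flags to a Euclidean space. For an injection $\theta:[s]\to V(G)$, which we identify with its image when convenient, and an $\ell$-set $X$ disjoint from it, let $g(G,\theta,X)$ be the value of $g$ on the flag induced by $\theta\cup X$. Define
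$$
\bar g(G,\theta):=\E_X\, g(G,\theta,X),\qquad
S_g(G):=\E\,\langle g(G,\theta,X_1),g(G,\theta,X_2)\rangle,
$$
where $\theta,X_1,X_2$ are random and disjoint. We call the statistic $S_g$ a \emph{square of order $s+2\ell$}. Requiring $X$ to avoid a set of bounded size changes the mean of $g(G,\theta,X)$ by $O(1/n)$, so
\begin{equation}\label{eq:square}
S_g(G)=\E_\theta\|\bar g(G,\theta)\|^2+O(1/n).
\end{equation}
We can increase $s$ by adding roots that $g$ ignores, and increase $\ell$ by averaging over subsets. By taking direct sums, any finite sum of squares is therefore a single square of some order.

For $\psi:[s]\to[m]$, let the polynomial $g_\psi(x)$ be the mean of $g$ on the blow-up whose roots are coloured by $\psi$ and whose $\ell$ other vertices get independent colours with distribution~$x$. Then
\begin{equation}\label{eq:onblowups}
S_g(B(x))=\sum_{\psi:[s]\to[m]}x_{\psi(1)}\cdots x_{\psi(s)}\,\|g_\psi(x)\|^2.
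\end{equation}
Also, if $B'=B(\phi)$ has part ratios $x$, then
\begin{equation}\label{eq:rooted}
\bar g(B',\theta)=g_{\phi\circ\theta}(x)+O(1/v(B')).
\end{equation}

\subsection{Certificates}

\begin{definition}
A \emph{certificate of order $N\ge\kappa$} is a finite sum $S$ of squares of order at most~$N$. Its \emph{bound} is the maximum of $\lambda(H)+S(H)$ over the admissible $N$-vertex graphs $H$, and the graphs attaining the maximum are \emph{sharp}. The certificate is \emph{tight} if the bound is $c$. Its \emph{slack} is the statistic $R:=c-\lambda-S$.
\end{definition}

This is the usual notion, as in \cite[Section~3]{PST}. Indeed, add ignored roots until each square has order exactly $N$. For each type, that is, each labelled graph on the roots, the Gram matrix of the values of $g$ is a positive semi-definite matrix indexed by flags, and every such matrix arises in this way. By~\eqref{eq:square}, a tight certificate proves that $\lambda(\G)=c$.

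The following complementary slackness is standard; see, for example,~\cite{FV,PST}.

\begin{lemma}\label{lm:slack}
The slack of a tight certificate $S$ vanishes on all blow-ups. In particular, $S(B(x))=h(x)$.
\end{lemma}
\begin{proof}
Let $a\in Z$. The numbers $R(B(a))$ and $S(B(a))$ are non-negative and add up to $h(a)=0$. So $R(B(a))=0$. As $a$ has no zero entries, $R(B(a))$ is an average, with positive weights, of the non-negative values of $R$ on all $N$-vertex blow-ups. Hence these values are zero.
\end{proof}

The error term in~\eqref{eq:square} is much larger than the effect of one wrong $r$-set. The next lemma, which is used in both directions of our main result, shows that it essentially cancels when $G$ is compared with~$B'$.

\begin{lemma}\label{lm:flat}
Let $(G,B')$ be an $a$-sequence and let $S_g(B(a))=0$. Put $\Delta_\theta:=\bar g(G,\theta)-\bar g(B',\theta)$. Then $\bar g(B',\theta)=o(1)$ uniformly in $\theta$, we have $\E_\theta\|\Delta_\theta\|=O(d)$, and
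$$
S_g(G)-S_g(B')=\E_\theta\|\Delta_\theta\|^2+o(d).
$$
\end{lemma}
\begin{proof}
Since $a$ has no zero entries, \eqref{eq:onblowups} gives $g_\psi(a)=0$ for all $\psi$. The first assertion now follows from~\eqref{eq:rooted}. For $j=1,2$, put $b_j:=g(B',\theta,X_j)$ and $D_j:=g(G,\theta,X_j)-b_j$. The vector $D_j$ is zero unless $\theta\cup X_j$ contains a wrong $r$-set. Thus $\E\|\Delta_\theta\|\le\E\|D_1\|=O(d)$. By symmetry,
$$
S_g(G)-S_g(B')=2\,\E\langle D_1,b_2\rangle+\E\langle D_1,D_2\rangle.
$$
Given $\theta$ and $X_1$, the mean of $b_2$ is $\bar g(B',\theta)+O(1/n)=o(1)$, and the mean of $D_2$ is $\Delta_\theta+O(1/n)$. So the first term is $o(d)$ and the second is $\E\|\Delta_\theta\|^2+O(d/n)$.
\end{proof}

\section{Perfect stability from flag algebra proofs}

In this section we prove the sufficient condition.

\begin{theorem}[Perfect Stability]\label{th:suff}
In addition to Assumption~\ref{as:general}, suppose that the following hold.
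\begin{enumerate}
\item There is a tight certificate $S$ of order $N$.
\item There is an anchor $\tau$ with $\lambda(\G\cap\Forb(\tau))<\lambda(\G)$.
\item For some $K\ge\max(N,v(\tau)+r)$, every admissible $K$-vertex graph that contains $\tau$ and whose $N$-vertex subgraphs are all sharp is a blow-up.
\end{enumerate}
Then the problem is perfectly $B$-stable.
\end{theorem}

The criteria of~\cite{PST,BP} correspond to the case when $r=2$, $K=N$ and every sharp graph is a blow-up. Note that we do not need $\G$ to be closed under any form of vertex duplication.

\begin{proof}
If the conclusion fails, then there is a sequence of admissible non-blow-ups $G$ with $n\to\infty$ and
\begin{equation}\label{eq:fail}
\lambda(n,\G)-\lambda(G)=o(\delta(G)).
\end{equation}
In particular, $\lambda(G)\to c$. By Condition~2, there are $M$ and $\e>0$ such that every admissible $\tau$-free graph $H$ of order $M$ has $\lambda(H)\le c-\e$. As $\lambda(G)$ is the average of $\lambda$ over the $M$-vertex subgraphs of $G$, a fraction $\Omega(1)$ of them contain~$\tau$. Thus $t(\tau,G)=\Omega(1)$. By Lemma~\ref{lm:removal} and Condition~3, the non-sharp $N$-vertex graphs have total density $\Omega(\delta(G))$ in~$G$. The slack $R$ is positive on these graphs and zero on the sharp ones, so
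$$
R(G)=\Omega(\delta(G)).
$$
On the other hand, $R(G)=c-\lambda(G)-S(G)\le o(1)$ by~\eqref{eq:square}. Hence $\delta(G)\to0$, and we can pass to an $a$-sequence $(G,B')$. Lemma~\ref{lm:slack} gives $R(B')=0$ and $S(B(a))=0$. By Lemma~\ref{lm:flat},
$$
\lambda(n,\G)-\lambda(G)\ge\lambda(B')-\lambda(G)=R(G)+S(G)-S(B')\ge\Omega(d)-o(d),
$$
which contradicts~\eqref{eq:fail}.
\end{proof}

\section{Flag algebra proofs from perfect stability}

The \emph{restricted problem} is obtained by replacing $\G$ with $B()$. Here we show that perfect stability allows one to lift a tight certificate from the restricted problem to the original one.

\subsection{A preliminary result}

Given an admissible graph $G$ and maps $\phi:V(G)\to[m]$ and $\rho:U\to V(G)$, define a graph on the finite set $U$ as follows. An $r$-set on which $\rho$ is injective is an edge if its image is an edge of $G$. Any other $r$-set is an edge if it is an edge of $B(\phi\circ\rho)$. Call $\G$ \emph{$B$-closed} if the result is always admissible. The family of all graphs is $B$-closed. So are the families in \cite[Theorem~7.1]{PST}: there $r=2$ and $B$ has no loops, so the operation only deletes vertices and adds non-adjacent twins, which cannot create a twin-free forbidden graph.

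\begin{assumption}\label{as:closed}
The set $Z$ is a single orbit of $\Aut(B)$, or $\G$ is $B$-closed.
\end{assumption}

Perfect stability compares $G$ with an optimal blow-up. We need a comparison with the nearest blow-up, and this is the only place where Assumption~\ref{as:closed} is used.

\begin{lemma}\label{lm:nearest}
Let Assumption~\ref{as:closed} hold and let the problem be perfectly $B$-stable. Then every $a$-sequence satisfies $\lambda(B')-\lambda(G)=\Omega(d)$.
\end{lemma}
\begin{proof}
All large extremal graphs are blow-ups, so $\lambda(\G)=c$. For each member of the sequence we choose a blow-up $H'$ of order $M$ on a set $U$ with parts $U_1,\dots,U_m$, so that
\begin{equation}\label{eq:model}
M\to\infty,\qquad |U_i|/M\to a_i,\qquad \lambda(M,\G)-\lambda(H')=o(d).
\end{equation}
We also choose a random map $\rho:U\to V(G)$ with $\rho(U_i)\subseteq V_i$ for all $i$.

If $Z$ is a single orbit, let $H'$ be an extremal graph of order $M:=\lfloor n/2\rfloor$. Its part ratios approach $Z$, so after applying automorphisms of $B$ they tend to~$a$. Let $\rho$ be a random part-preserving injection. Otherwise $\G$ is $B$-closed. Then let $|U_i|=a_iM+O(1)$, with $M$ so large in terms of $d$ that~\eqref{eq:model} holds, and choose the values of $\rho$ independently.

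Let $H$ be obtained from $H'$ by changing exactly those $r$-sets that $\rho$ maps onto wrong $r$-sets. This graph is admissible. In the first case it is isomorphic to a subgraph of $G$, and in the second case it is the graph from the definition of a $B$-closed family.

Let $f$ be a statistic of order $k$, and consider the image under $\rho$ of a random sequence of $k$ distinct elements of~$U$. Since $|U_i|/M$ and $|V_i|/n$ have the same positive limit, each injective sequence in $V(G)^k$ occurs with probability $(1+o(1))n^{-k}$, and each other sequence with probability $O(n^{-k})$. Only $O(dn^k)$ sequences contain a wrong $r$-set, and only $O(dn^{k-1})$ of these are not injective. Therefore
$$
\E f(H)-f(H')=f(G)-f(B')+o(d).
$$
Perfect stability gives $\lambda(M,\G)-\lambda(H)\ge\delta(H)/C=\Omega(\nu(H))$. Take expectations, and use~\eqref{eq:model} and the last display with $f=\lambda$ and $f=\nu$. We obtain
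$$
\lambda(B')-\lambda(G)\ge\Omega(\nu(G))-o(d).
$$
Finally, $t(\tau_B,G)=t(\tau_B,B')+O(d)=\Omega(1)$, so $\nu(G)=\Omega(d)$ by Lemmas~\ref{lm:anchor} and~\ref{lm:removal} with $K=L$.
\end{proof}

\subsection{Lifting a certificate}

\begin{theorem}[Lifting]\label{th:lift}
Let Assumptions~\ref{as:general} and~\ref{as:closed} hold. Suppose that the problem is perfectly $B$-stable and that the restricted problem has a tight certificate. Then, for every large $N$, the problem has a tight certificate of order $N$ whose sharp graphs are exactly the $N$-vertex blow-ups.
\end{theorem}
\begin{proof}
Write the certificate for the restricted problem as $S=S_g$, with parameters $s$ and $\ell$, and extend $g$ by zero to all admissible flags. By Lemma~\ref{lm:slack}, applied to the restricted problem, the statistic $R:=c-\lambda-S$ vanishes on blow-ups and $S(B(x))=h(x)$. By Lemma~\ref{lm:local},
\begin{equation}\label{eq:Rsmall}
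R(G)=O(\nu(G)).
\end{equation}

Here is the idea. The slack $R$ may be negative, because $S$ may be too large on graphs that are not blow-ups. We run $k$ random tests around the roots and switch the square off if some test finds a non-blow-up. This changes nothing on blow-ups. On a graph that is far from extremal, it gains more than the possible loss in~\eqref{eq:Rsmall}. On a nearly extremal graph, it removes the roots at which the square is large. The other roots have only a second-order effect, which perfect stability outweighs. (Factors of the form $(1-p)^{2k}$ play a similar role in Schweighofer's proof~\cite{Schw} of Putinar's Positivstellensatz.)

Choose $\theta,X_1,X_2$ and $L$-sets $Y_1,\dots,Y_k$, all random and disjoint. Let $\chi$ be $1$ if $G[\theta\cup Y_j]$ is a blow-up for every $j\in[k]$, and $0$ otherwise. Define
$$
S_k(G):=\E\big[\chi\,\langle g(G,\theta,X_1),g(G,\theta,X_2)\rangle\big],\qquad R_k:=c-\lambda-S_k.
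$$
Then $S_k$ is a square: regard the vertices of $Y_1,\dots,Y_k$ as further roots and use the function $\chi g$. Also, $R_k$ vanishes on blow-ups. So it suffices to find $k$ such that $R_k(G)>0$ for all sufficiently large admissible non-blow-ups~$G$.

Let $\nu_\theta$ be the probability that $G[\theta\cup Y]$ is not a blow-up, where $Y$ is a random $L$-set disjoint from~$\theta$. Lemma~\ref{lm:local} gives $\E_\theta\nu_\theta=O(\nu(G))$. Moreover,
\begin{equation}\label{eq:nutheta}
\nu_\theta\ge\nu(G)\qquad\text{for every }\theta,
\end{equation}
since $Y$ can be generated by taking a random $L$-subset of $V(G)$ and replacing its elements in $\theta$ by new random vertices. Put $w_\theta:=1-(1-\nu_\theta)^k$.

\begin{claim}\label{cl:formula}
We have $R_k(G)=R(G)+\E_\theta\big[w_\theta\|\bar g(G,\theta)\|^2\big]+O_k(\nu(G)/n)$.
\end{claim}
\begin{proof}[Proof of Claim]
The difference $R_k-R=S-S_k$ is the mean of $(1-\chi)\langle g(G,\theta,X_1),g(G,\theta,X_2)\rangle$. Given $\theta,Y_1,\dots,Y_k$, the inner product has mean $\|\bar g(G,\theta)\|^2+O_k(1/n)$. Given $\theta$, the probability that $Y_j$ is the first set to fail its test is $\nu_\theta\big((1-\nu_\theta)^{j-1}+O_k(1/n)\big)$, as one sees by exposing $Y_j$ first. Summing over $j$, the conditional probability that $\chi=0$ is $w_\theta+O_k(\nu_\theta/n)$. The claim follows, since $w_\theta\le k\nu_\theta$ and $\E_\theta\nu_\theta=O(\nu(G))$.
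\end{proof}

Suppose that no $k$ works. For each $k$ choose an admissible non-blow-up $G$ with $R_k(G)\le0$, whose order $n\ge k$ is so large that the error in Claim~\ref{cl:formula} is at most $\nu(G)/k$ in absolute value. From now on $k\to\infty$, and implicit constants do not depend on~$k$. We have $\nu(G)>0$ and
\begin{equation}\label{eq:bad}
R(G)+\E_\theta\big[w_\theta\|\bar g(G,\theta)\|^2\big]\le\nu(G)/k.
\end{equation}

\begin{claim}\label{cl:extremal}
We have $\lambda(G)\to c$ and $\delta(G)\to0$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $\nu(G)$ is bounded away from zero on a subsequence. There $w_\theta\to1$ uniformly, by~\eqref{eq:nutheta}. Then \eqref{eq:square} and~\eqref{eq:bad} give $c-\lambda(G)=R(G)+S(G)\le o(1)$. By perfect stability $\delta(G)\to0$, and so $\nu(G)\to0$, a contradiction.

Thus $\nu(G)\to0$. It follows that
$$
\frac{w_\theta}{\nu(G)}\ge\sum_{j=0}^{k-1}(1-\nu(G))^j\to\infty.
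$$
Now \eqref{eq:Rsmall} and~\eqref{eq:bad} imply that $\E_\theta\|\bar g(G,\theta)\|^2\to0$. So both $S(G)$ and $R(G)$ tend to zero, and $\lambda(G)\to c$. Perfect stability gives $\delta(G)\to0$.
\end{proof}

\begin{claim}\label{cl:detect}
For every $\e>0$ there is $\xi>0$ such that, for all large $k$, every $\theta$ with $\|\bar g(G,\theta)\|\ge\e$ satisfies $\nu_\theta\ge\xi$.
\end{claim}
\begin{proof}[Proof of Claim]
There is $C_1$ such that $\|g_\psi(x)\|^2\le C_1h(x)$ for all $\psi$ and all $x\in\Sm$. Indeed, $h$ is bounded away from zero near the boundary of the simplex, and elsewhere we can use~\eqref{eq:onblowups}. By~\eqref{eq:rooted}, every blow-up $H$ with roots $\theta$ satisfies
$$
\|\bar g(H,\theta)\|^2\le C_1(c-\lambda(H))+O(1/v(H)).
$$
Fix a large $M$, and let $H:=G[\theta\cup Y]$ for a random $M$-set $Y$ disjoint from~$\theta$. By Lemma~\ref{lm:local}, $H$ fails to be a blow-up with probability at most $M^L\nu_\theta$. Also, $\E\,\bar g(H,\theta)=\bar g(G,\theta)$ and $\E\lambda(H)=\lambda(G)+O(1/M)$. By convexity,
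$$
\|\bar g(G,\theta)\|^2\le\E\|\bar g(H,\theta)\|^2\le C_1(c-\lambda(G))+O(1/M)+O(M^L\nu_\theta),
$$
with implicit constants independent of~$M$. The first term tends to zero by Claim~\ref{cl:extremal}. Choose $M$ large in terms of $\e$, and then $\xi$ small in terms of $M$ and~$\e$.
\end{proof}

By Claim~\ref{cl:extremal} we can pass to an $a$-sequence $(G,B')$. As $R(B')=0$, Lemma~\ref{lm:flat} gives
$$
R(G)=\lambda(B')-\lambda(G)-\E_\theta\|\Delta_\theta\|^2+o(d).
$$
Substituting this into~\eqref{eq:bad} and using $\nu(G)=O(d)$, we get
\begin{equation}\label{eq:final}
\lambda(B')-\lambda(G)\le\E_\theta\big[\|\Delta_\theta\|^2-w_\theta\|\bar g(G,\theta)\|^2\big]+o(d).
\end{equation}
Fix $\e>0$. If $\|\Delta_\theta\|\le\e$, then the expression in brackets is at most $\e\|\Delta_\theta\|$. Suppose that $\|\Delta_\theta\|>\e$. By Lemma~\ref{lm:flat}, $\bar g(G,\theta)=\Delta_\theta+o(1)$, so Claim~\ref{cl:detect}, applied with $\e/2$, gives $w_\theta=1-o(1)$. Both estimates are uniform over such~$\theta$. Hence the expression in brackets is $o(1)$, and it is again at most $\e\|\Delta_\theta\|$ for large~$k$.

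Since $\E_\theta\|\Delta_\theta\|=O(d)$ and $\e$ was arbitrary, \eqref{eq:final} shows that $\lambda(B')-\lambda(G)\le o(d)$. This contradicts Lemma~\ref{lm:nearest}.
\end{proof}

\section{Certificates for the optimal part ratios}\label{se:ratios}

It remains to decide when the restricted problem has a tight certificate. In this section polynomials are taken modulo $x_1+\dots+x_m-1$. Let $T$ be the set of finite sums of terms $x^\beta q^2$, where $x^\beta$ is a monomial and $q$ is a real polynomial. We call its members \emph{sums of squares on the simplex}. The set $T$ is closed under sums and products. We use three known facts.
\begin{enumerate}
\item[(F1)] A polynomial that is strictly positive on $\Sm$ lies in $T$ (P\'olya~\cite{Pol}).
\item[(F2)] If a polynomial $D$ vanishes on $Z=\{x\in\Sm:h(x)=0\}$, then $D^{2j}+\sigma=hb$ for some $j\ge1$, $\sigma\in T$ and polynomial $b$ (the Krivine--Stengle theorem; see \cite[Section~4.4]{BCR}).
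\item[(F3)] Let a polynomial be non-negative on $\Sm$ and have finitely many zeros there. If it is a sum of squares of formal power series at each of these zeros, then it lies in $T$ (a special case of Scheiderer's local-global principle \cite[Corollary~3.17]{Sch}).
\end{enumerate}

\begin{theorem}\label{th:ratios}
Let Assumption~\ref{as:general} hold. If the restricted problem has a tight certificate, then $h\in T$. If $Z$ is finite, then the converse also holds.
\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lm:slack} and~\eqref{eq:onblowups}.

For the converse we work in the family $B()$. Let $\Sigma$ be the convex cone of all polynomials $S_g(B(x))$. It suffices to show that $h\in\Sigma$. Indeed, let $h(x)=S(B(x))$ and $R:=c-\lambda-S$. Then $R(B(x))$ is a form of degree $N$ that vanishes on $\Sm$. Its coefficients are positive multiples of the values of $R$ on the $N$-vertex blow-ups, so these values are zero and $S$ is tight.

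The difficulty is that flags can tell the parts apart only when the roots include an anchor. Let $\pi(x):=(x_1\cdots x_m)^{rm}$, and call a polynomial \emph{visible} if it equals $f(B(x))$ for a statistic~$f$. Recall that visible polynomials form an algebra. Both $h$ and $\pi=t(\tau_B,B(x))/|\Aut(B)|$ are visible.

\begin{claim}\label{cl:cone}
\begin{enumerate}
\item If $p$ and $q$ are visible and $p>0$ on $\Sm$, then $pq^2\in\Sigma$.
\item If $P\in T$ is invariant under $\Aut(B)$, then $\pi P\in\Sigma$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
For the first part, let $p$ and $q$ come from statistics $f_1$ and~$f_2$. For large $s$, the statistic $f_1$ is positive on all $s$-vertex blow-ups. Take $g(G,\theta,X):=\sqrt{f_1(G[\theta])}\,f_2(G[X])$.

For the second part, consider one term $x^\beta q^2$ of~$P$. By making $q$ homogeneous of some degree $\ell\ge1$, write $q(x)=\E\,\tilde q(i_1,\dots,i_\ell)$, where $\tilde q$ is symmetric and $i_1,\dots,i_\ell$ are independent with distribution~$x$. Let $\tau'=B(\phi')$ be obtained from $\tau_B$ by adding $\beta_i$ vertices of colour $i$, for each~$i$. Take $v(\tau')$ roots. Let $g$ be zero unless they induce the labelled graph $\tau'$. If they do, then the flag has a unique colouring extending $\phi'$, and we let $g$ be the value of $\tilde q$ on the colours of the unlabelled vertices. The colourings of $\tau'$ are exactly the distinct maps $\alpha\circ\phi'$ with $\alpha\in\Aut(B)$. So~\eqref{eq:onblowups} gives
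$$
S_g(B(x))=\pi(x)\sum_{\alpha\in\Aut(B)}(x^\beta q^2)(x_{\alpha(1)},\dots,x_{\alpha(m)}).
$$
The sum of these expressions over all terms of $P$ is $|\Aut(B)|\,\pi P$.
\end{proof}

Since $Z$ is finite and $\pi$ is positive on $Z$, we can define the polynomial
$$
D_0(y):=(1-y)^J\prod_{a\in Z}\Big(1-\frac y{\pi(a)}\Big),
$$
where the integer $J$ is at least $1+\sum_{a\in Z}1/\pi(a)$. Then $D_0(0)=1$ and $|D_0(y)|\le e^{-y}$ on $[0,1]$. The polynomial $D:=D_0(\pi)$ is visible and vanishes on~$Z$. Take $j,\sigma,b$ as in (F2), and put $Q:=D^{4j}$. Thus $Q$ is the square of a visible polynomial, and $0\le Q\le1$ on~$\Sm$. As $1-e^{-y}\ge y/2$ on $[0,1]$, we can write $1-Q=\pi A$, where $A$ is a polynomial in $\pi$ with $A\ge1/2$ on~$\Sm$.

Choose $\e>0$ so that $1-\e hb^2>0$ on~$\Sm$. Squaring the identity in (F2), and using $h\in T$ and (F1), we get
$$
h-\e Q=h(1-\e hb^2)+\e(2\sigma D^{2j}+\sigma^2)\in T.
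$$
Now consider the identity
$$
h=\big(h+\e(1-Q)\big)\,Q+\pi A\,(h-\e Q).
$$
The visible polynomial $h+\e(1-Q)$ equals $\e$ on $Z$ and is positive on the rest of $\Sm$. The polynomial $A(h-\e Q)$ is invariant and lies in~$T$. By Claim~\ref{cl:cone}, both summands belong to~$\Sigma$.
\end{proof}

\begin{lemma}\label{lm:hessian}
If $Z$ is finite and the Hessian of $h$ has co-rank at most $2$ at each point of $Z$, then $h\in T$.
\end{lemma}
\begin{proof}
Each $a\in Z$ is an interior minimum of~$h$. By the splitting lemma (the Morse lemma with parameters), there are analytic coordinates at $a$ in which $h=y_1^2+\dots+y_j^2+h_0$, where $h_0$ is a non-negative analytic germ in the remaining variables, of which there are at most two. Bochnak and Risler~\cite{BR} proved that every such germ is a sum of squares of analytic germs. Now apply (F3).
\end{proof}

\section{A necessary and sufficient condition}\label{se:main}

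The three preceding sections combine as follows.

\begin{theorem}[Completeness]\label{th:main}
Under Assumptions~\ref{as:general} and~\ref{as:closed}, the following are equivalent.
\begin{enumerate}
\item[(i)] The conditions of Theorem~\ref{th:suff} can be satisfied.
\item[(ii)] For every large $N$, there is a tight certificate of order $N$ whose sharp graphs are exactly the $N$-vertex blow-ups of $B$.
\item[(iii)] The problem is perfectly $B$-stable and its restriction to $B()$ has a tight certificate.
\end{enumerate}
If $Z$ is finite, then they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] The problem is perfectly $B$-stable and $h$ is a sum of squares on the simplex.
\end{enumerate}
\end{theorem}
\begin{proof}
A tight certificate stays tight when restricted to $B()$, so Theorem~\ref{th:suff} shows that (i) implies (iii). Theorem~\ref{th:lift} shows that (iii) implies (ii). For finite $Z$, Theorem~\ref{th:ratios} gives the equivalence of (iii) and (iv).

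Assume (ii), and take $K=N\ge L$ and $\tau=\tau_B$. Only Condition~2 of Theorem~\ref{th:suff} needs checking. A $\tau_B$-free blow-up has a part with fewer than $rm$ vertices. So, by minimality, there are $\e>0$ and $M\ge N$ such that $\lambda\le c-\e$ on all $\tau_B$-free blow-ups of order~$M$. Suppose that a sequence of admissible $\tau_B$-free graphs satisfies $n\to\infty$ and $\lambda(G)\to c$. Then $R(G)\to0$ by~\eqref{eq:square}, and so $\nu(G)\to0$. By Lemma~\ref{lm:local}, a random $M$-vertex subgraph of $G$ is a blow-up with probability $1-o(1)$. Hence $\lambda(G)\le c-\e+o(1)$, a contradiction. Thus (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro}]
Each of the three alternatives implies Assumption~\ref{as:closed}. So the first equivalence follows from Theorem~\ref{th:main} and Lemma~\ref{lm:hessian}.

In the third case, the hypotheses of \cite[Theorem~7.1]{PST} imply perfect stability by that theorem. Conversely, take a certificate as in (ii) with $N\ge L$, any $a\in Z$, and $\tau=B$. Conditions 1 and 3 of that theorem are immediate. Conditions 2(b) and 2(c) hold because $B$ is twin-free. Its Conditions 2(a) and (ii) both say that $\lambda(\G\cap\Forb(B))<\lambda(\G)$. We have just proved this inequality for $\tau_B$, which contains~$B$.
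\end{proof}

\section{Applications of the general theorems}

\subsection{Proof of Theorem~\ref{th:examples}}

In each case the maximiser is unique and has no zero entries. By Theorem~\ref{th:intro}, it is enough to check perfect stability and the condition on the Hessian.

\paragraph{The Fano plane.} The Hessian is non-degenerate by Example~\ref{ex:fano}. Let $b(n)$ be the largest number of edges in an $n$-vertex blow-up. F\"uredi and Simonovits~\cite{FS} and, independently, Keevash and Sudakov~\cite{KS} proved that an admissible graph of large order $n$ has at most $b(n)$ edges. It is also proved in~\cite{FS} that, for some $\e>0$, every large admissible graph with minimum degree above $(3/4-\e)\binom n2$ is bipartite, that is, it can be made into a blow-up by adding edges.

Perfect stability follows by the usual deletion argument. Let $G$ have $b(n)-q$ edges. Delete vertices that violate the degree condition one by one, stopping when there are none or after $\lfloor n/2\rfloor$ steps. As $b(n)-b(n-1)=\frac34\binom n2+O(n)$, each step lowers the deficit by $\Omega(n^2)$. So there are $O(q/n^2)$ steps. If there are $\lfloor n/2\rfloor$ of them, then $q=\Omega(n^3)$ and we are done. Otherwise the remaining graph becomes a blow-up after adding at most $q$ edges, and putting the deleted vertices into one of its parts takes $O(q)$ further changes.

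\paragraph{The graph $F=K_{2,1,1,1,1}$.} Liu, Ma and Zhu~\cite{LMZ} proved that the balanced $13$-partite graph is the unique optimal limit of complete multipartite graphs, and that the problem is perfectly stable; see also \cite[Table~1]{six}. Their statement measures the distance to all complete multipartite graphs, so it allows additional small parts. This makes no difference. If the $13$ large parts have size $(1+o(1))p$, then a vertex in one of them lies in $(1485+o(1))p^5$ copies of $F$, while a vertex joined to all of them lies in $(1430+o(1))p^5$. Hence moving the latter into a large part takes $O(n)$ changes and gains $\Omega(n^5)$ copies.

Write $x_i=(1+y_i)/13$ with $\sum_iy_i=0$, and put $\sigma:=\frac1{13}\sum_iy_i^2$. Up to a positive factor, $\lambda(B(x))$ is the mean of $(1+y_{i_1})^2(1+y_{i_2})\cdots(1+y_{i_5})$ over distinct indices. The mean of $y_{i_1}y_{i_2}$ is $-\sigma/12$, so the quadratic part is $\sigma-14\sigma/12=-\sigma/6$. Thus the Hessian is non-degenerate.

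\paragraph{The complement of the paw.} Perfect stability is proved in \cite[Section~8.1]{PST}. Here $\lambda(B(x))=12(x_1x_2+x_3x_4)(x_1+x_2)(x_3+x_4)$. With $w:=x_1+x_2-1/2$, we have
$$
h=6w^4+3\big((x_1-x_2)^2+(x_3-x_4)^2\big)\big(1/4-w^2\big),
$$
so the Hessian has co-rank~$1$.\qed

\subsection{Proof of Theorem~\ref{th:counter}}

As in~\cite{HN}, we start from a positive polynomial that is not a sum of squares. The Motzkin form is a non-negative ternary sextic that is not a sum of squares of cubic forms, and the cone of such sums is closed. So there is a positive definite ternary sextic $\mu$ that is not a sum of squares either.

Let $a:=(1,2,3,4)/10$ and $y(G):=\big(t(K_j,G)-t(K_j,B(a))\big)_{j=2,3,4}$. Take a statistic $f$ with $f(G)=\mu(y(G))+O(1/n)$. Let $\nu_6(G)$ be the probability that a random $6$-vertex subgraph of $G$ is not a blow-up of $B=K_4$. For a large constant $A$, define
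$$
\lambda:=-f-A\nu_6.
$$
The polynomial $t(K_j,B(x))$ is $j!$ times the $j$-th elementary symmetric polynomial. Hence $c=0$, $h(x)=\mu(y(B(x)))$, and $Z$ consists of the permutations of~$a$. In particular, $B$ is $\lambda$-minimal. The Hessian at $a$ is zero, so it has co-rank~$3$.

Let us check perfect stability. Put $\alpha:=t(K_4,B(a))/2$. If $t(K_4,G)<\alpha$, then $\lambda(n,\G)-\lambda(G)=\Omega(1)$ and there is nothing to prove. Otherwise, as $K_4$ is an anchor, Lemma~\ref{lm:removal} gives $\nu_6(G)\ge\alpha\,\delta(G)$. For a nearest blow-up $B'$ we then have
$$
\lambda(B')-\lambda(G)\ge A\alpha\,\delta(G)-O(\delta(G)),
$$
where the implicit constant depends only on~$f$. This is at least $\delta(G)$ if $A$ is large.

Suppose that there is a tight certificate. Then $h\in T$ by Theorem~\ref{th:ratios}. Monomials are positive at $a$, so $h$ is a sum of squares of analytic functions near~$a$. The entries of $a$ are distinct, so the three coordinates of $y(B(x))$ are analytic local coordinates at~$a$. Taking the terms of lowest degree in these coordinates expresses $\mu$ as a sum of squares of cubic forms, a contradiction.\qed

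\section{Concluding remarks}

The proof of Theorem~\ref{th:lift} uses compactness and gives no bound on~$N$, so the certificates in Theorem~\ref{th:examples} may be far beyond the reach of current computers. It would be interesting to bound $N$ in terms of $r$, $m$, $\kappa$, $\max|\gamma|$, the stability constant and the order of a certificate for the restricted problem.

Our certificates have real entries. If $\gamma$ takes algebraic values, then so does $c$, and for fixed $N$ the matrices that satisfy Theorem~\ref{th:main}(ii) form a semi-algebraic set defined over the real algebraic numbers. By the Tarski--Seidenberg theorem one can decide whether this set is empty and, if not, find an algebraic point in it. Thus, for every perfectly stable problem covered by Theorem~\ref{th:intro} with algebraic $\gamma$ and finitely many forbidden graphs, trying larger and larger $N$ is guaranteed to produce an exact proof.

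When $Z$ is infinite, Parts (i)--(iii) of Theorem~\ref{th:main} remain equivalent and they imply (iv). We do not know whether (iv) implies them in that case.

\end{document}
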